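\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KF}{K_{\mathcal{F}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An Enriques criterion for K\"ahler threefolds]{On the Enriques criterion for non-projective K\"ahler threefolds}
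\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-projective compact K\"ahler threefold is uniruled if and only if its plurigenus $P_{24}$ vanishes, and that $24$ is the smallest number with this property. The number $12$, which works for surfaces, fails because of a sporadic fibration in abelian surfaces. We also prove that the Kodaira dimension is positive if and only if $P_{60}\ge 2$. Both criteria hold for every compact K\"ahler threefold with a nonzero holomorphic $2$-form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kodaira dimension of a compact complex manifold $X$ is defined by the whole sequence of plurigenera $P_m(X)=h^0(X,mK_X)$. For surfaces, one term of this sequence already decides the coarse classification, by the following theorem of Castelnuovo and Enriques (see \cite{CL19}).

\begin{theorem}
A smooth projective surface is ruled if and only if $P_{12}=0$. It has positive Kodaira dimension if and only if $P_{12}\ge 2$.
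\end{theorem}

Catanese and Li \cite{CL19} raised the question of sharp analogues in higher dimension. Let us recall what is known for a projective threefold $X$. If $\kappa(X)=3$, then $P_{12}\ge1$ and $P_{24}\ge 2$ by J.~A.~Chen and M.~Chen \cite{CC10}. For $m$ divisible by $12$, the system $|mK_X|$ defines the Iitaka fibration if $\kappa(X)=2$ and $m\ge 48$, according to Ringler \cite{Rin07}, and if $\kappa(X)=1$ and $m\ge 4332$, according to H.-K.~Chen \cite{Che17}. If $\kappa(X)=0$, then non-symplectic automorphisms of K3 surfaces give canonical classes of many different orders, so any number which works for all projective threefolds is very large.

Now let $X$ be a compact K\"ahler threefold which is not projective. By Kodaira's criterion it carries a nonzero holomorphic $2$-form. Threefolds with such a form were studied by Campana and Peternell \cite{CP00}. By the work of Brunella \cite{Bru06}, H\"oring--Peternell \cite{HP16} and Demailly--Peternell \cite{DP03}, a compact K\"ahler threefold is uniruled if and only if all its plurigenera vanish. This theorem does not say which plurigenus one has to compute. We find the optimal one.

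\begin{theorem}\label{thm:main}
Let $X$ be a smooth compact K\"ahler threefold with a nonzero holomorphic $2$-form, for example a non-projective one.
\begin{enumerate}
\item $X$ is uniruled if and only if $P_{24}(X)=0$. The same holds with $24$ replaced by any larger multiple of $12$.
\item $\kappa(X)=0$ if and only if $P_{60}(X)=1$, and $\kappa(X)\ge 1$ if and only if $P_{60}(X)\ge 2$.
\item If $X$ is not uniruled and $P_{12}(X)=0$, then $\kappa(X)=1$ and the general fiber of the Iitaka fibration is bimeromorphic to a torus.
\end{enumerate}
\end{theorem}

In item (3), the proof leaves a single numerical possibility. It does occur.

\begin{theorem}\label{thm:example}
There is a non-projective smooth compact K\"ahler threefold $X$ with
\[
P_m(X)=\max\{0,\ 1+\fl{5m/8}-\ce{3m/5}\}\qquad\text{for all } m\ge 1.
\]
In particular $\kappa(X)=1$ and $P_{12}(X)=0$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
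The condition $P_m=0$ characterizes uniruledness among non-projective smooth compact K\"ahler threefolds if and only if $m$ is a multiple of $12$ and $m\ge 24$.
\end{corollary}

We do not know whether the number $60$ in Theorem \ref{thm:main}(2) is optimal. The best value is $48$ or $60$, see Remark \ref{rem:48}.

Two cases of Theorem \ref{thm:main} take most of the work.
\begin{enumerate}
\item If $\kappa(X)=2$, then either the base $S$ of the Iitaka fibration has a $2$-form, or $S$ is fibered over a curve. When the fibers of $S$ are isotrivial or have genus at most one, we write down pluricanonical forms explicitly. Otherwise we lift a section from a component of a fiber. If no component allows this, then only cyclic quotient singularities of order at most $6$ intervene, and we can control their contributions to the Riemann--Roch formula. This use of Riemann--Roch goes back to Kawamata \cite{Kaw00}, and the lifting is the usual application of Kawamata--Viehweg vanishing, as in \cite{CC10}.
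\item If $\kappa(X)=1$ and the fibers are tori, then the $2$-form restricts the Hodge bundle. This gives an inequality between the eigenvalues of the local monodromies.
\end{enumerate}

The plan is as follows. Section \ref{sec:pre} collects facts on orbifold curves and elliptic fibrations. In Section \ref{sec:surfaces} we prove a non-vanishing result on fibered surfaces, which we apply to elliptic threefolds in Section \ref{sec:elliptic}. Section \ref{sec:kappa1} deals with Kodaira dimension one. We construct the example in Section \ref{sec:example} and conclude in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Threefolds are smooth unless stated otherwise. A fibration is a proper surjective morphism with connected fibers. Holomorphic forms on compact K\"ahler manifolds are closed, and we use this without comment.

\subsection{Orbifold curves}
An \emph{orbifold curve} is a smooth projective curve $B$ with a divisor $\Delta_B=\sum(1-1/n_i)p_i$, where the $n_i\ge 2$ are integers. It is \emph{hyperbolic} if $\deg(K_B+\Delta_B)>0$. This degree is then at least $1/42$, and the bound remains true if we allow $n_i=\infty$.

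\begin{lemma}\label{lem:orbicurve}
If $(B,\Delta_B)$ is hyperbolic, then $h^0(\fl{12(K_B+\Delta_B)})\ge 1$ and $h^0(\fl{60(K_B+\Delta_B)})\ge 2$.
\end{lemma}

\begin{proof}
In positive genus this follows from Riemann--Roch. In genus zero, after decreasing $\Delta_B$, the signature is one of
\[
(2,2,2,2,2),\quad (2,2,2,3),\quad (3,3,4),\quad (2,4,5),\quad (2,3,7).
\]
The first divisor then has degree $6,2,1,0,0$ and the second has degree $30,10,5,3,1$.
\end{proof}

\subsection{Elliptic fibrations}
We use the canonical bundle formula in the following standard form (see \cite[Chapter V]{BHPV} and \cite{Nak88}).

\begin{lemma}\label{lem:cbf}
Let $f\colon X\to S$ be a fibration from a compact K\"ahler threefold to a compact K\"ahler surface, with general fiber of genus one. After replacing $S$ by any sufficiently high smooth model and modifying $X$ accordingly, the following hold for $\lambda=(f_*\omega_{X/S})^{**}$.
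\begin{enumerate}
\item The Weierstrass invariants of the smooth fibers extend to sections $g_2\in H^0(\lambda^4)$ and $g_3\in H^0(\lambda^6)$. Along every curve of $S$ we have $\min\{\frac14\ord g_2,\frac16\ord g_3\}<1$.
\item There is a divisor $\Delta=\sum(1-1/m_i)\Delta_i$, with integers $m_i\ge2$, such that
\[
P_m(X)=h^0\big(S,\,m(K_S+\lambda)+\fl{m\Delta}\big)\quad\text{for all } m\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By flattening, we may assume that no prime divisor of the original threefold is mapped to a point of $S$ (see \cite[Lemma 2.1]{DO}). This persists under further blowups of $S$. Hence the holomorphy of a pluricanonical form can be tested over the complement of a finite subset of $S$. Over a general disk transverse to a curve of $S$ we get a smooth elliptic surface. There, (1) follows from Kodaira's classification of singular fibers, and (2) from his canonical bundle formula, the $m_i$ being the multiplicities of the multiple fibers.
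\end{proof}

Suppose that $S$ is projective and that $\omega$ is a nonzero rational section of $\lambda$. We write $g_2=g_2(\omega)\omega^4$ and $g_3=g_3(\omega)\omega^6$. Then item (1) says that
\begin{equation}\label{eq:lambda}
\dv\omega=\ce{M_S},\quad\text{where}\quad M_S=-\sum_{\Gamma}\min\{\tfrac14\ord_\Gamma g_2(\omega),\tfrac16\ord_\Gamma g_3(\omega)\}\,\Gamma .
\end{equation}

\section{Non-vanishing on fibered surfaces}\label{sec:surfaces}

Throughout this section we consider the following situation.

\begin{setup}\label{setup}
Let $g\colon S\to C$ be a fibration from a smooth projective surface to a curve, with general fiber $B$. We are given:
\begin{enumerate}
\item a $\Q$-divisor $M=\sum M_p\,p$ on $C$, with $\deg M\ge 0$ and $M_p\in\frac14\Z\cup\frac16\Z$;
\item a nonzero rational $1$-form $\eta$ on $C$ such that
\[
\tau_p:=\ord_p\eta+1+M_p>0\quad\text{for all } p\in C;
\]
\item a divisor $\Delta=\sum(1-1/m_i)\Delta_i$ on $S$, with integers $m_i\ge 2$, such that $(B,\Delta|_B)$ is hyperbolic.
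\end{enumerate}
We set $D=K_S+\ce{g^*M}$ and $h_m=h^0(S,mD+\fl{m\Delta})$. If $\Gamma$ is a component of $g^*p$, we denote its multiplicity by $r_\Gamma$ and we put $\tau_\Gamma=\tau_p$.
\end{setup}

We aim at the following statement.

\begin{proposition}\label{prop:surface}
In Setup \ref{setup}, we have $h_{12}\ge1$ and $h_{60}\ge 2$.
\end{proposition}

\subsection{Tame differentials}
We call a rational section $\theta$ of $\omega_{S/C}^{m}$ \emph{tame} if it has the following property. For every local parameter $t$ of $C$, the $m$-canonical form $\theta\otimes(dt/t)^m$ has poles of order at most $m$ along all components of the fiber $t=0$, on every smooth model of $S$.

Tame differentials form a graded $\C$-algebra. It contains $d\log\varphi$ for every nonzero rational function $\varphi$. By the logarithmic ramification formula, tameness can be tested after a finite base change.

Let $\theta$ be tame of degree $m$. Along a component $\Gamma$ of $g^*p$ we have
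\[
\ord_\Gamma(\theta\otimes\eta^m)+m\ce{r_\Gamma M_p}\ \ge\ m\big(\ce{r_\Gamma\tau_p}-1\big)\ \ge\ 0.
\]
Hence $\theta\otimes\eta^m$ is a section of $mD+\fl{m\Delta}$ as soon as the poles of $\theta|_B$ are bounded by $\fl{m\Delta}|_B$. In this case we call $\theta$ \emph{admissible}.

\begin{lemma}\label{lem:easy}
Proposition \ref{prop:surface} holds if $g(B)\le1$, and if $g(B)\ge 2$ and $g$ is isotrivial.
\end{lemma}

\begin{proof}
We call the points of $\Delta|_B$ the marks. We may decrease $\Delta$ as long as $(B,\Delta|_B)$ stays hyperbolic.

\emph{Case 1: the general orbifold fibers are mutually isomorphic.} After a Galois base change $C'\to C$, the surface becomes birational to $B\times C'$. The Galois group acts on $B$ through the finite group $A=\operatorname{Aut}(B,\Delta|_B)$. A section of $\fl{m(K_B+\Delta|_B)}$ is locally a regular function times $(d\log x)^m$, so its pullback is tame. If it is $A$-invariant, it descends to an admissible differential on $S$. We conclude by Lemma \ref{lem:orbicurve}, applied to the quotient orbifold. Taking $\Delta=0$, this settles isotrivial fibrations of genus at least $2$. It also settles rational fibers with three marks.

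\emph{Case 2: $B$ has genus one, or is rational with four marks.} Then $B$ is an elliptic curve $E$, or the quotient $E/\pm1$ marked at the $2$-torsion points. Let $z$ be a flat coordinate on $E$, let $q$ be a mark, and put $x=\wp(z-q)$. Thus $(dx/dz)^2=4(x-e_1)(x-e_2)(x-e_3)$ with $e_1+e_2+e_3=0$. For $\{i,j,k\}=\{1,2,3\}$ we have
\[
4(x-e_i)\,dz^2=d\log(x-e_j)\cdot d\log(x-e_k).
\]
So $x\,dz^2$ and $e_i\,dz^2$ are tame after a base change. They do not depend on the scaling of $z$. One of $(\sum e_ie_j)^3dz^{12}$ and $(e_1e_2e_3)^2dz^{12}$ is nonzero. Call it $\theta$.

Let $W=\sum_q\wp(z-q)\,dz^2$. Here $q$ runs over all marks if $g(B)=1$, and over the marks with $m_i\ge3$ if $g(B)=0$. The sum is not empty, by hyperbolicity. Both $\theta$ and $W$ descend to $S$. If $g(B)=1$, then $\theta$ has no poles and $\theta^4W^6$ has poles of order $12$. If $g(B)=0$, then $\theta$ has poles of order $6$, while $\theta^4W^6$ has poles of order $36$ at the marks with $m_i\ge 3$ and at most $30$ at the others. Thus $\theta$ is admissible of degree $12$, and $\theta^5$, $\theta^4W^6$ are independent and admissible of degree $60$.

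\emph{Case 3: $B$ is rational with $n\ge5$ marks.} We may take all $m_i=2$. After a base change, the marks are the roots $q_a$ of a binary form $\phi$ of degree $n$. Let $\Phi$ be a covariant of $\phi$, of degree $i$ in the coefficients and of weight $m$. Written in terms of the roots, $\Phi\,dx^m/\phi^i$ is a polynomial in the forms $d\log\frac{x-q_a}{x-q_b}$, symmetric in the roots. So it descends to a tame differential on $S$, which is admissible if $2i\le m$. We use the following transvectants.
\[
\begin{array}{c|ccccc}
 & H=(\phi,\phi)_2 & T=(\phi,H)_1 & I=(\phi,\phi)_4 & J=(\phi,I)_2 & U=(I,I)_2\\ \hline
(i,m) & (2,2)&(3,3)&(2,4)&(3,6)&(4,10)
\end{array}
\]

A classical theorem of Wedekind and Gordan says that a binary form of degree at least $4$ with simple roots and with $I=0$ is equivalent to the tetrahedral, octahedral or icosahedral form (see \cite{BD13}). So if $I=0$, we are in Case 1. Assume $I\neq0$. Then $I^3$ shows that $h_{12}\ge1$, and it suffices to prove $h_{12}\ge 2$ or $h_{36}\ge2$.

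If $U=0$, then $I$ is a power of a linear form. We put its root at infinity. Then $I$ is constant and $J$ is proportional to $\phi''$, which is not constant. So $I^3$ and $J^2$ are independent.

If $U\neq0$, we consider $U^3H^3$ and $U^3T^2$, for which $(i,m)=(18,36)$. The Hessian $H$ does not vanish at the roots of $\phi$. At a zero of $H$ of order $k$, the Jacobian $T$ therefore has order $k-1$. As $2(k-1)\ne3k$, these two covariants are independent.
\end{proof}

\subsection{The Zariski decomposition}
For the rest of the section, $g$ is not isotrivial, $g(B)\ge2$ and $\Delta=0$. After blowing up $S$, the fibers have normal crossings. If we blow up one more point, the new divisor $D$ is at least the pullback of the old one, because $\ce{a+b}+1\ge\ce a+\ce b$. So we may assume that $S$ is the minimal normal crossing model: every vertical $(-1)$-curve meets the rest of its fiber in at least three points. Components are allowed to have nodes.

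We put $\KF=K_S-g^*\dv\eta-\sum(r_\Gamma-1)\Gamma$. This is the canonical divisor of the foliation defined by $g$, and
\begin{equation}\label{eq:G}
D=\KF+G,\qquad G=\sum_\Gamma\big(\ce{r_\Gamma\tau_\Gamma}-1\big)\Gamma\ \ge 0.
\end{equation}

A \emph{tail} is a maximal chain $R_1,\dots,R_l$ of smooth rational curves in a fiber such that $R_1$ meets the other components of the fiber in one point, and $R_2,\dots,R_l$ meet them in two points each. Its \emph{index} $n\ge2$ is the determinant of $(-R_i\cdot R_j)$. Components which lie in no tail are called \emph{inner}. The curve $R_l$ meets an inner component $\Gamma$. Since $R_i^2\le-2$, the multiplicities increase strictly from $R_1$ to $\Gamma$, and the fraction $r_{R_l}/r_\Gamma$ has exact denominator $n$.

Let $N=\sum\nu_RR$ be the $\Q$-divisor supported on the tails such that $P=\KF-N$ has degree zero on all curves of the tails. It is effective, $nN$ is integral along a tail of index $n$, and $\nu_{R_l}=1/n$.

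Let $\Gamma$ be inner. We number by $j$ its \emph{branches}, that is, the points where it meets other components. Let $r_j$ be the multiplicity of the other component. Let $n_j$ be the index of the tail if that component lies in a tail. Otherwise we put $n_j=\infty$ and call the branch inner. Then
\begin{equation}\label{eq:PG}
P\cdot\Gamma=2p_a(\Gamma)-2+\sum_j\Big(1-\frac1{n_j}\Big),\qquad -\Gamma^2=\sum_j\frac{r_j}{r_\Gamma}\in\Z .
\end{equation}

The first assertion of the next lemma is well known, see \cite{Ser92}.

\begin{lemma}\label{lem:zariski}
The divisor $P$ is nef and big. Moreover $5P^2\ge\sum 1/(r_\Gamma r_{\Gamma'})$, where the sum runs over the intersection points of distinct inner components $\Gamma,\Gamma'$.
\end{lemma}

\begin{proof}
We first check that $P$ is $g$-nef. If an inner component $\Gamma$ has no inner branch, then $r_\Gamma P\cdot\Gamma=P\cdot B>0$. If $p_a(\Gamma)=0$ and $\Gamma$ has exactly one inner branch, then it carries at least two tails, so $P\cdot \Gamma\ge0$. In the other cases $P\cdot\Gamma\ge0$ is clear from \eqref{eq:PG}.

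Let $C'\to C$ be a Galois cover of degree $d$, with sufficiently divisible ramification indices over the singular fibers. Let $S'$ be the minimal resolution of the normalization of $S\times_CC'$, with projection $\pi\colon S'\to S$. The fibers of $S'\to C'$ are reduced with normal crossings, and $K_{S'/C'}=\pi^*P+\pi^*N$. This is the relative Zariski decomposition. By uniqueness, $\pi^*P$ is the pullback of the relative canonical class $\omega$ of the relatively minimal model, and the curves contracted in that model all lie over the tails. By Arakelov's theorem \cite{Ara71}, $\omega$ is nef and big. Hence so is $P$.

Let $\delta$ be the number of nodes in the fibers of the relatively minimal model, and let $\chi$ be the degree of its Hodge bundle. Noether's formula reads $12\chi=\omega^2+\delta$. The slope inequality of \cite{CH88,Xia87} gives $\omega^2\ge(4-4/g(B))\chi\ge2\chi$. Thus $5dP^2\ge\delta$. If the ramification index is $e$, then a point of $\Gamma\cap\Gamma'$ produces on the normalization at least $d/e$ points of type $xy=s^{e/\operatorname{lcm}(r_\Gamma,r_{\Gamma'})}$. So it contributes at least $d/(r_\Gamma r_{\Gamma'})$ to $\delta$.
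\end{proof}

\begin{lemma}\label{lem:max}
Every fiber has a component $\Gamma$ of maximal multiplicity with $P\cdot\Gamma>0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have maximal multiplicity. It is inner. Suppose $P\cdot\Gamma=0$. Then $\Gamma$ has an inner branch, so it is smooth rational with $(n_j)=(\infty,\infty)$ or $(2,2,\infty)$. In the first case $\Gamma^2\le-2$. In both cases \eqref{eq:PG} shows that the inner neighbors of $\Gamma$ also have maximal multiplicity. The union of the inner components is connected. So if the lemma failed, $P$ would have degree zero on the whole fiber, which is absurd.
\end{proof}

\subsection{Lifting sections from a component}

\begin{lemma}\label{lem:high}
Proposition \ref{prop:surface} holds if $G\ne0$.
\end{lemma}

\begin{proof}
We choose $\Gamma$ as in Lemma \ref{lem:max} in a fiber which meets $G$. Then $\Gamma\le G$. We write $r=r_\Gamma$. For $m\in\{12,60\}$ let
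\[
A=g^*M+(m-1)P,\qquad Z=K_S+\ce A+\Gamma .
\]
As $P\le\KF$, we have $Z\le mD-(m-1)G+\Gamma\le mD$. Since $A$ is nef and big, Kawamata--Viehweg vanishing on surfaces gives $H^1(Z-\Gamma)=0$. Hence $h_m\ge\chi(\Gamma,Z|_\Gamma)$.

Let $c$ be the coefficient of $\Gamma$ in $\ce A-A$, and let $c_j$ be that of the component at the branch $j$. By \eqref{eq:PG},
\[
\chi(\Gamma,Z|_\Gamma)=(2m-1)(p_a(\Gamma)-1)+\sum_j\ell_j,\qquad
\ell_j=(m-1)\Big(1-\frac1{n_j}\Big)+c_j-\frac{c\,r_j}{r}.
\]
We have $c\equiv-r\tau_\Gamma$ modulo $\Z$. So $c\le\frac56$ in general, $c\le\frac23$ if $r$ is even, and $c\le\frac12$ if $6$ divides $r$. By maximality of $r$, we have $r_j/r\le 1-1/n_j$ for all $j$. If $n_j=2$, then $2c_j\equiv c$ modulo $\Z$, so $c_j\ge c/2$. Therefore
\begin{equation}\label{eq:ell}
\ell_j\ge(m-1-c)\Big(1-\frac1{n_j}\Big)\quad\text{for all } j,\qquad \ell_j\ge\frac{m-1}2\quad\text{if } n_j=2 .
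\end{equation}

Let $m=12$. If $p_a(\Gamma)\ge1$, then $\chi>0$ by \eqref{eq:ell}, since $P\cdot\Gamma>0$. If $p_a(\Gamma)=0$, we must show that $\sum\ell_j>23$. There are at least three branches.

Suppose that there are at least four. The signature is not $(2,2,2,2)$, so
\[
\textstyle\sum\ell_j\ge3\cdot\frac{11}2+\frac23\cdot\frac{61}6>23 .
\]

Suppose that there are three branches and that no $n_j$ equals $2$. We claim that $\sum1/n_j\le\frac23$. This is clear if some $n_j$ is infinite. Otherwise three fractions with denominators $n_j$ have an integral sum, so each $n_j$ divides the least common multiple of the other two. The only such triple with $\frac23<\sum1/n_j<1$ is $(4,4,4)$, and it is excluded by parity. This proves the claim, and $\sum\ell_j\ge\frac73\cdot\frac{61}6>23$.

Suppose finally that there are three branches and that $n_1=2$. Then $r$ is even. If $1/n_2+1/n_3\le\frac3{10}$, we get
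\[
\textstyle\sum\ell_j\ge\frac{11}2+\frac{17}{10}\cdot\frac{31}3>23 .
\]
If $n_2\le n_3$ are finite, then by \eqref{eq:PG} the pair $(n_2,n_3)$ is $(n,2n)$ with $n\ge5$ odd, or $(n,n)$ with $n\ge8$ divisible by $4$. So only the signature $(2,3,\infty)$ is left. There $6$ divides $r$ and $r_3/r\le\frac56$, so $\sum\ell_j\ge\frac{11}2+7+11-\frac5{12}>23$.

Thus $h_{12}\ge1$. For $m=60$, each of these lower bounds for $\chi$ increases by $48\,P\cdot\Gamma\ge\frac{48}{42}$. Hence $h_{60}\ge2$.
\end{proof}

\subsection{The Riemann--Roch estimate}

\begin{lemma}\label{lem:low}
Proposition \ref{prop:surface} holds if $G=0$.
\end{lemma}

\begin{proof}
Now $r_\Gamma\tau_\Gamma\le1$ for all $\Gamma$. We have
\begin{gather}
D=\KF=K_S+g^*M+\sum(1-r_\Gamma\tau_\Gamma)\Gamma,\label{eq:low1}\\
\deg M+\sum_p(1-\tau_p)=2-2g(C).\label{eq:low2}
\end{gather}
In particular $g(C)\le1$. All multiplicities, and hence all indices, are at most $6$. So $60P$ is integral, and $P^2=P\cdot\KF\ge\frac1{60}$.

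\emph{Step 1. The case $m=60$.} If $g(C)=1$, then $S$ is not ruled and $\chi(\OO_S)\ge0$. If $C=\PP^1$, then $\alpha\mapsto\alpha\wedge g^*\eta$ embeds $H^0(\Omega^1_S)$ into $H^0(D)$, so that
\begin{equation}\label{eq:q}
h_1\ge q(S).
\end{equation}
We may then assume $q(S)\le1$, and again $\chi(\OO_S)\ge0$. Divisors of degree greater than $K_S\cdot B$ on $B$ have no $H^2$. Thus \eqref{eq:low1} gives
\[
h_{60}\ge\chi(60P)=\chi(\OO_S)+30\big(59P^2+P\cdot(\KF-K_S)\big)\ge2 .
\]

\emph{Step 2. Local contributions for $m=12$.} The divisor $12P$ fails to be integral only along the tails of index $5$. Such a tail is attached to a component $\Gamma$ with $r_\Gamma=5$ and $\tau_\Gamma=\frac16$. It is determined by $a=r_{R_l}\in\{1,2,3,4\}$. We put $Z=12\KF-W\le 12D$, where $W=12N$ on the tails of index different from $5$, and $W$ is given by the table on the others.
\[
\begin{array}{c|c|c|c|c|c|c}
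a&-R_i^2&r_{R_i}&5\nu_{R_i}&W&Z\cdot R_i&T(a)\\ \hline
1&(5)&(1)&(1)&(3)&(3)&8/5\\
2&(2,3)&(1,2)&(3,1)&(7,2)&(0,-1)&4/5\\
3&(3,2)&(1,3)&(2,1)&(5,3)&(0,1)&6/5\\
4&(2,2,2,2)&(1,2,3,4)&(4,3,2,1)&(10,8,6,3)&(0,0,1,0)&2/5
\end{array}
\]
By \eqref{eq:low1},
\[
Z-K_S=11P+g^*M+\sum_Rc_RR,\qquad c_R=1-r_R\tau_R+11\nu_R-W_R .
\]
The last column of the table is $T(a)=\sum_ic_{R_i}Z\cdot R_i+\frac16(12-W_{R_l})$.

For an inner component $\Gamma$, let $\Lambda_\Gamma$ be the sum of $c_R\,Z\cdot R$ over $R=\Gamma$ and the curves of its tails. Then
\begin{equation}\label{eq:RR}
2h_{12}\ge2\chi(Z)=2\chi(\OO_S)+132P^2+(Z\cdot B)\deg M+\sum_\Gamma\Lambda_\Gamma .
\end{equation}
If $\Gamma$ has no tail of index $5$, then $\Lambda_\Gamma=12(1-r_\Gamma\tau_\Gamma)P\cdot\Gamma\ge0$. Otherwise all its tails have index $5$. If they have types $a_j$ and $\Gamma$ has $u$ inner branches, then
\[
\Lambda_\Gamma=4(p_a(\Gamma)-1)+2u+\sum_jT(a_j).
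\]
This is negative only if $p_a(\Gamma)=0$ and $u\le1$, and then there are at least two tails. In that case $\sum T(a_j)\ge\frac85$, except for the types $\{4,4\}$, $\{2,4\}$, $\{4,4,4\}$, where the sum is $\frac45$, $\frac65$, $\frac65$.

\emph{Step 3. Negative terms with $u=1$.} Let $r'\le6$ be the multiplicity of the inner neighbor. Then $r'+\sum a_j$ is divisible by $5$. In the three exceptional cases we get $(r',-\Lambda_\Gamma)=(2,\frac65)$, $(4,\frac45)$, $(3,\frac45)$. In all other cases $-\Lambda_\Gamma\le\frac25$. We charge $-\Lambda_\Gamma$ to the point where $\Gamma$ meets its inner neighbor. A point is charged twice only if $r'=5$. So the total charge of each point is less than $\frac{132}{5}\cdot\frac1{5r'}$. By Lemma \ref{lem:zariski}, the sum of all charges is less than $132P^2$. If no term with $u=0$ is negative, then \eqref{eq:RR} gives $h_{12}>0$.

\emph{Step 4. Negative terms with $u=0$.} Here $\Gamma$ is the only inner component of its fiber, and $5$ divides $\sum a_j$. So we are not in an exceptional case, and $\Lambda_\Gamma\ge-\frac{12}5$. By \eqref{eq:low2}, we have $C=\PP^1$ and at most two points satisfy $\tau_p=\frac16$. By \eqref{eq:q} we may assume $q(S)=0$, so that $\chi(\OO_S)\ge1$.

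If there is one such point, then $\Lambda_\Gamma$ is the only negative term, and $2h_{12}\ge2+\frac{132}{60}-\frac{12}5>0$.

If there are two, then the remaining terms on the left of \eqref{eq:low2} add up to $\frac13$. So all other points have $\tau_p\ge\frac23$, and their fibers are reduced. These fibers and $M$ together contribute $\frac13Z\cdot B\ge8$ to \eqref{eq:RR}. As $8>2\cdot\frac{12}5$, Step 3 again gives $h_{12}>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
Combine Lemmas \ref{lem:easy}, \ref{lem:high} and \ref{lem:low}.
\end{proof}

\section{Elliptic threefolds with a holomorphic 2-form}\label{sec:elliptic}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:kappa2}
Let $X$ be a compact K\"ahler threefold with $\kappa(X)=2$ and with a nonzero holomorphic $2$-form. Then $P_{12}(X)\ge1$ and $P_{60}(X)\ge2$.
\end{proposition}

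\subsection{Forms coming from the base}

\begin{lemma}\label{lem:pg}
Let $f\colon X\to S$ be as in Lemma \ref{lem:cbf}, and assume $p_g(S)>0$. Then $P_{12}(X)\ge1$. If $\kappa(X)\ge1$, then $P_{60}(X)\ge2$.
\end{lemma}

\begin{proof}
One of $g_2$, $g_3$ is nonzero, which gives the first assertion. Let $R$ be the reduced union of its zero divisor and of $\Delta$. We may assume that the components of $R$ are smooth. We have $P_{60}(X)\ge h^0(60K_S+10R)$, and $\kappa(K_S+R)\ge\kappa(X)\ge1$.

If $\kappa(S)=2$, then $P_2(S)\ge2$. If $\kappa(S)=1$, then $P_{60}(S)\ge 2$ by Kodaira's formula, as $p_g(S)>0$. So we may assume that the minimal model $\mu\colon S\to S_0$ is a torus or a K3 surface. Then $R_0=\mu_*R$ has $\kappa(R_0)\ge1$.

Let $\Gamma_0$ be a component of $R_0$, of geometric genus $\gamma$. We blow up its singular points, of multiplicities $\mu_i\ge2$, until we get a smooth curve $\Gamma$ on a surface $S_1$. Then $S$ dominates $S_1$, and the pullbacks of $K_{S_1}$ and $K_{S_1}+\Gamma$ are at most $K_S$ and $K_S+R$. We have $K_{S_1}\cdot(K_{S_1}+\Gamma)=\sum(\mu_i-1)$.

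If $S_0$ is a torus and $\gamma=1$, then $\Gamma_0$ is a fiber of a map to an elliptic curve, and $h^0(2\Gamma_0)=2$. If $S_0$ is a torus and $\gamma\ge2$, then Riemann--Roch gives $h^0(2K_{S_1}+2\Gamma)\ge4(\gamma-1)$. If $S_0$ is a K3 surface, it gives
\[
h^0(2K_{S_1}+\Gamma)\ge1+\gamma+\sum(\mu_i-1).
\]

So we are done unless $S_0$ is a K3 surface and $R_0$ consists of smooth rational curves. Since $R_0$ is not negative definite, it then contains an extended Dynkin diagram or two curves with intersection number at least $2$. This gives a divisor $0<F\le6R_0$ with $F^2\ge0$ and with multiplicity at most $11$ at every point. Thus $h^0(F)\ge2$ and $\mu^*F\le11K_S+6R$.\end{proof}

\subsection{Construction of a second fibration}

\begin{lemma}\label{lem:structure}
Let $f\colon X\to S$ be as in Lemma \ref{lem:cbf}, with $S$ projective and $p_g(S)=0$. Assume that $X$ has a nonzero holomorphic $2$-form $\sigma$. After blowing up $S$, there are a fibration $g\colon S\to C$ and data $M,\eta$ as in (1) and (2) of Setup \ref{setup} such that $\lambda\sim\ce{g^*M}$.
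\end{lemma}

\begin{proof}
We will find $g$ and a rational section $\omega$ of $\lambda$ with $g_2(\omega),g_3(\omega)\in\C(C)$. We then put $M_p=-\min\{\frac14\ord_pg_2(\omega),\frac16\ord_pg_3(\omega)\}$. Condition (1) holds, and $\lambda\sim\ce{g^*M}$ by \eqref{eq:lambda}. It will remain to find $\eta$.

The map $\Omega^1_S\to f_*\omega_X$ given by the wedge product with $\sigma$ defines a section $\beta\otimes\omega$ of $\Omega_S^1\otimes\lambda$. It is nonzero, for otherwise the closed form $\sigma$ would descend to $S$. If $c$ is a locally constant $1$-cycle in the smooth fibers, then the fiber integral $\int_c\sigma=\pm(\int_c\omega)\beta$ is a closed $1$-form.

\emph{Case 1: the $j$-invariant is not constant.} Let $g\colon S\to C$ be the Stein factorization of $j$. Applying closedness to two independent cycles gives $dj\wedge\beta=0$. After rescaling $\omega$, we may thus assume $\beta=g^*\eta$ for a rational form $\eta$ on $C$. By closedness again, the periods of $\omega$ are locally constant along the fibers of $g$. So $g_2(\omega)$ and $g_3(\omega)$ lie in $\C(C)$. Along a component of $g^*p$ of multiplicity $r$, the holomorphy of $\beta\otimes\omega$ reads $\ce{r\tau_p}-1\ge0$. Hence $\tau_p>0$.

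\emph{Case 2: the $j$-invariant is constant.} There is an algebraic function $u$, with $u^4$ or $u^6$ in $\C(S)$, such that $u\omega$ has a constant period lattice. Let $\widetilde S$ be an equivariant smooth projective model of $\C(S)(u)$. Its Galois group is cyclic of order $k\in\{1,2,3,4,6\}$. The form $\beta_0=\beta/u$ belongs to a faithful character $\chi$. It is holomorphic on $\widetilde S$. Indeed, if $\Omega$ is a K\"ahler form on $\widetilde S$, then $\int i\beta_0\wedge\bar\beta_0\wedge\Omega$ is a constant multiple of the integral of $\sigma\wedge\bar\sigma\wedge\Omega$ over a resolution of $X\times_S\widetilde S$, which is finite.

Let $V_\chi\subset H^0(\Omega^1_{\widetilde S})$ be the $\chi$-eigenspace. We claim that some nonzero $\beta_1\in V_\chi$ is pulled back by a fibration $\widetilde S\to\widetilde C$. Since $p_g(S)=0$, we have $\beta_0\wedge V_{\bar\chi}=0$. If $V_{\bar\chi}\not\subset\C\beta_0$, the claim follows from the Castelnuovo--de Franchis theorem. Otherwise there are two possibilities.
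\begin{itemize}
\item If $k\le2$, then $V_\chi$ is a line and $V_\chi\oplus\overline{V_\chi}$ is defined over $\Q$. So $\beta_0$ comes from an elliptic curve.
\item If $k>2$, then $V_{\bar\chi}=0$. So $V_\chi$ is the whole $\chi$-eigenspace of $H^1(\widetilde S,\C)$, and is defined over $\Q(\zeta_k)$. A nonzero element with periods in $\Z[\zeta_k]$ comes from $\C/\Z[\zeta_k]$.
\end{itemize}

This proves the claim. The Galois group preserves the foliation $\beta_1=0$, so it acts on $\widetilde C$. The quotient is a fibration $g\colon S\to C$, after blowing up $S$. We take any nonzero rational form $\eta$ on $C$ and replace $\omega$ by the invariant section $(\beta_1/\eta)\,u\omega$. Then $g_2(\omega)$ and $g_3(\omega)$ are constant multiples of $(\eta/\beta_1)^4$ and $(\eta/\beta_1)^6$, so they lie in $\C(C)$. If $\tilde p\in\widetilde C$ lies over $p$ with ramification index $e$, then $\tau_p=(\ord_{\tilde p}\beta_1+1)/e>0$.
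\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa2}]
We apply Lemma \ref{lem:cbf} to the Iitaka fibration. If $p_g(S)>0$, we use Lemma \ref{lem:pg}. Otherwise we use Lemma \ref{lem:structure}. The divisor $K_S+\lambda+\Delta$ is big and $\lambda\cdot B=0$, so $(B,\Delta|_B)$ is hyperbolic. We are thus in Setup \ref{setup} with $P_m(X)=h_m$, and Proposition \ref{prop:surface} applies.
\end{proof}

\section{Threefolds of Kodaira dimension one}\label{sec:kappa1}

We now prove the following proposition.

\begin{proposition}\label{prop:kappa1}
Let $X$ be a compact K\"ahler threefold with $\kappa(X)=1$ and with a nonzero holomorphic $2$-form $\sigma$. Then $P_{24}\ge1$, $P_{36}\ge1$ and $P_{60}\ge2$. Moreover $P_{12}\ge1$, unless the general fiber of the Iitaka fibration is bimeromorphic to a torus.
\end{proposition}

We may assume that the Iitaka fibration is a morphism $f\colon X\to C$ whose fibers have simple normal crossings. Let $F$ be a general fiber, so that $\kappa(F)=0$.

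\begin{lemma}\label{lem:nontorus}
We have $P_{12}\ge1$ and $P_{60}\ge2$, unless $\sigma|_F=0$ and $F$ is bimeromorphic to a torus.
\end{lemma}

\begin{proof}
Assume first $\sigma|_F\ne0$. Every $m$-canonical form is then a multiple of $(\sigma\wedge dt)^m$ by a function on $C$. Let $t$ be a local parameter at $p$. Along a component of $f^*p$ of multiplicity $r$, the form $\sigma\wedge dt$ has order at least $r-1$. The form $\sigma\wedge dt/t$ is not square integrable, because $\int_F\sigma\wedge\bar\sigma$ is a positive constant. So the order equals $r-1$ for some component. Let $n_p$ be the least multiplicity of such a component. Then $P_m=h^0(C,\fl{m(K_C+\sum(1-1/n_p)p)})$, and Lemma \ref{lem:orbicurve} applies.

If $\sigma|_F=0$, then $\sigma=\alpha\wedge dt$ along $F$, for a nonzero holomorphic $1$-form $\alpha$ on $F$. So $F$ is bimeromorphic to a torus or to a bielliptic surface. In the second case, the relative Albanese map \cite{Cam85} is a meromorphic fibration in curves of genus one onto a compact K\"ahler surface $S$. Its fibers are tangent to the kernel of $\sigma$. So $\sigma$ descends to $S$, and Lemma \ref{lem:pg} applies.
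\end{proof}

\subsection{Local invariants of torus fibrations}\label{sub:local}
In this subsection $f\colon X\to C$ is any fibration of a compact K\"ahler threefold, with simple normal crossing fibers, whose general fiber $F$ is bimeromorphic to a torus. Let $\pi\colon C'\to C$ be a Galois cover of degree $d$ and $f'\colon X'\to C'$ a toroidal semistable reduction. We put $\EE'=f'_*\Omega^1_{X'/C'}(\log)$. We use the following facts (see \cite{Ste76}, \cite{Fuj78} and \cite{CD17}).
\begin{itemize}
\item $\EE'$ is the canonical extension of the Hodge bundle $H^{1,0}$. In particular it is Galois equivariant, and $\det\EE'=f'_*\omega_{X'/C'}$.
\item $\EE'$ is nef. A quotient line bundle of degree zero splits off as a unitary local subsystem of $R^1f'_*\C$.
\end{itemize}

Let $p\in C$, and write $t=s^e$ at a point of $C'$ above $p$. Diagonalizing the action of the stabilizer, we find numbers $0<x_p\le y_p\le1$ and invariant meromorphic sections $\alpha_1,\alpha_2$ such that $t^{1-x_p}\alpha_1$ and $t^{1-y_p}\alpha_2$ form a local frame of $\EE'$. The sections $\alpha_1,\alpha_2$ generate a vector bundle $\EE$ on $C$ with $\EE'\subset\pi^*\EE$.

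The local monodromy on $H^1(F,\Z)$ has eigenvalues $e^{\pm2\pi ix_p}$ and $e^{\pm2\pi iy_p}$. Either $x_p,y_p\in\frac14\Z\cup\frac16\Z$, and we call $p$ \emph{split}, or the characteristic polynomial is cyclotomic of order $5$, $8$, $10$ or $12$, and we call $p$ \emph{simple}. We call $p$ \emph{heavy} if $x_p+y_p\le1$. At a simple heavy point, $(x_p,y_p)$ is one of
\begin{equation}\label{eq:list}
\textstyle(\frac15,\frac25),\ (\frac15,\frac35),\ (\frac18,\frac38),\ (\frac18,\frac58),\ (\frac1{10},\frac3{10}),\ (\frac1{10},\frac7{10}),\ (\frac1{12},\frac5{12}),\ (\frac1{12},\frac7{12}).
\end{equation}

We put $\rho_p=x_p+y_p$ if $p$ is heavy, and $\rho_p=x_p+y_p-1$ otherwise. Thus $\frac1{12}\le\rho_p\le1$. The line bundle $L=\det\EE\otimes\OO_C(-\sum_{p\text{ heavy}}p)$ satisfies
\begin{equation}\label{eq:degL}
\deg L=\frac1d\deg\EE'+\sum_p(1-\rho_p)\ \ge\ \sum_p(1-\rho_p).
\end{equation}

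\begin{lemma}\label{lem:local}
Holomorphic $2$-forms on $X$ which vanish on $F$ correspond to sections of $K_C\otimes\EE$. There is a $\Q$-divisor $D=K_C+L+\sum b_p\,p$ with $P_m(X)=h^0(C,\fl{mD})$ for all $m$, and with the following properties.
\begin{enumerate}
\item Either $b_p=0$ or $b_p\ge\rho_p/2\ge\frac1{24}$.
\item If $\rho_p=1$, then $b_p=1-1/n$ for an integer $n\ge1$.
\item If $p$ is heavy, then $b_p\ge y_p$. If it is also split, then $b_p=y_p$ or $b_p\ge y_p+\frac1{36}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a component of $f^*p$ of multiplicity $r$. The bundle $\Omega^1_{X'/C'}(\log)$ is the pullback of $\Omega^1_{X/C}(\log)$. As sections of the latter, $\alpha_1$ and $\alpha_2$ therefore have orders at least $\ce{rx_p}-r$ and $\ce{ry_p}-r$ along $E$. Since $dt$ has order $r-1$, the forms $\alpha_i\wedge dt$ are holomorphic. Conversely, if $\alpha\wedge dt$ is holomorphic, then $s^{e-1}\alpha$ is a section of $\EE'$. As $\alpha$ is invariant, it is then a section of $\EE$. This proves the first assertion.

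A local generator of $K_C+L$ is the $3$-form $\vartheta=t\,\alpha_1\wedge\alpha_2\wedge dt$ if $p$ is heavy, and $\vartheta=\alpha_1\wedge\alpha_2\wedge dt$ otherwise. We put $b_p=\min_E\ord_E(\vartheta)/r$. Then the formula for $P_m$ holds.

We have $\ord_E\vartheta+1\ge r\rho_p>0$, which gives (1). If $\rho_p=1$, then $\ord_E\vartheta\ge r-1$. Moreover $\vartheta/t$ pulls back to a generator of $f'_*\omega_{X'/C'}$ times $ds/s$, so it is not holomorphic. Hence $b_p<1$, and (2) follows.

If $p$ is heavy, then $\ord_E\vartheta\ge\ce{rx_p}-1+ry_p$. So $\epsilon=\ord_E(\vartheta)/r-y_p\ge0$. Let $p$ be split. If $r\le6$, then the denominator of $\epsilon$ is at most $36$. If $r>6$, then $rx_p>1$, so $\epsilon\ge x_p/2\ge\frac1{12}$. This proves (3).
\end{proof}

\subsection{An inequality for the weights}

\begin{lemma}\label{lem:weights}
Assume that $C=\PP^1$, $\deg L=1$ and $H^0(K_C\otimes\EE)\ne0$. Let $h$ be the number of heavy points, and put $Y=\sum_{p\text{ heavy}}y_p$. Then $Y\ge1$, and so $h\ge2$. If $h=2$ and one of the heavy points is simple, then $Y>1$.
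\end{lemma}

\begin{proof}
The bundle $\EE$ has degree $h+1$ and has a summand of degree at least $2$. So it has a quotient line bundle $Q$ of degree at most $h-1$. The map $\EE'\to\pi^*Q$ vanishes to order at least $e(1-y_p)$ at each point above $p$. Its image $Q'$ has nonnegative degree, as $\EE'$ is nef. Hence $h-Y\le h-1$.

Assume that $h=2$, that $Y=1$ and that a heavy point $p$ is simple. Then $\deg Q'=0$, and $Q'=\pi^*Q$ away from the heavy points. So $Q'$ descends to a rank one local subsystem of $R^1f_*\C$. Its monodromy is trivial around all non-heavy points, and is $e^{\pm2\pi iy_p}$ around $p$. Its four Galois conjugates are distinct, so their sum is $R^1f_*\C$. The whole monodromy is therefore finite, and trivial around the non-heavy points. Thus $\deg\EE'=0$, and \eqref{eq:degL} gives $\deg L<2-Y=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa1}]
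By Lemma \ref{lem:nontorus}, we may assume that we are in the situation of Lemma \ref{lem:local}, with $H^0(K_C\otimes\EE)\ne0$ and $\deg D>0$. Except in the last case below, we will show that $P_{12}\ge1$ and $P_{60}\ge2$.

If $g(C)\ge2$, or if $g(C)=1$ and $\deg L>0$, this follows from Riemann--Roch. If $\deg L=0$, then all $\rho_p$ equal $1$. By Lemma \ref{lem:local}(2), $(C,\sum b_pp)$ is then a hyperbolic orbifold curve, and we conclude by Riemann--Roch in genus one and by Lemma \ref{lem:orbicurve} in genus zero. If $C=\PP^1$ and $\deg L\ge2$, we use Lemma \ref{lem:local}(1).

It remains to treat $C=\PP^1$ and $\deg L=1$. Then $\sum b_p>1$ and
\[
P_m=\max\Big\{0,\ 1-m+\sum_p\fl{mb_p}\Big\}.
\]

Suppose that all heavy points are split. Then all $12y_p$ are integers at these points, so $P_{12}\ge1$ by Lemma \ref{lem:weights}. If $Y>1$, then $P_{12}\ge2$. If $Y=1$, then $b_p>y_p$ at a heavy point or $b_p>0$ at another point. By Lemma \ref{lem:local} the excess is at least $\frac1{36}$, so $P_{60}\ge2$.

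Suppose that some heavy point is simple and $h\ge3$. At a split heavy point we have $\fl{12y_p}\ge6\rho_p$. At a simple one the inequality is strict, by \eqref{eq:list}. By \eqref{eq:degL} the sum of the $\rho_p$ over the heavy points is at least $h-1$. So $\sum\fl{12b_p}>12$ and $P_{12}\ge2$.

Suppose finally that some heavy point is simple and $h=2$. Let $y,y'$ be the two values of $y_p$. Then $y+y'>1$. They lie in $\frac1{12}\Z$ or in
\[
\textstyle\Sigma=\{\frac3{10},\frac38,\frac25,\frac35,\frac58,\frac7{10}\}.
\]
If neither has denominator $8$, then $60y$ and $60y'$ are integers with sum at least $61$. If $y=\frac38$, then $y'\ge\frac23$. If $y=\frac58$, then $y'\ge\frac25$. In all cases $\fl{60y}+\fl{60y'}\ge61$, so $P_{60}\ge2$.

We have $\fl{12y}+\fl{12y'}\ge12$ if one of $y,y'$ lies in $\frac1{12}\Z$, or if $y+y'\ge\frac{13}{12}$. The remaining pairs in $\Sigma$ are $\{\frac38,\frac7{10}\}$, where the sum is $12$, and $\{\frac25,\frac58\}$. For this last pair $\fl{24y}+\fl{24y'}=24$ and $\fl{36y}+\fl{36y'}=36$. So $P_{24}\ge1$ and $P_{36}\ge1$.
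\end{proof}

\section{Construction of the exceptional threefolds}\label{sec:example}

We now realize the pair $\{\frac25,\frac58\}$. Consider the family of curves of genus two
\begin{equation}\label{eq:pencil}
y^2=t\,\Phi_t(x),\qquad \Phi_t(x)=w^3-15w^2-45w-5-8x(5w+3),\quad w=x^2+t .
\end{equation}
Let $X_0\to\PP^1$ be a smooth projective model of its Jacobian fibration, with simple normal crossing fibers, which is an abelian scheme where the curves are smooth. We put
\[
\omega_1=\frac{dx}y,\qquad\omega_2=\frac{(x+1)\,dx}y,\qquad\sigma=\omega_1\wedge dt,\qquad\vartheta=\omega_1\wedge\omega_2\wedge dt .
\]

\begin{lemma}\label{lem:X0}
The $2$-form $\sigma$ is holomorphic on $X_0$. The form $\varphi(t)\vartheta^m$ is holomorphic if and only if $\varphi$ has no poles on $\C^*$, $\ord_0\varphi\ge\frac{3m}5$ and $\ord_\infty\varphi\ge-\frac{5m}8$.
\end{lemma}

\begin{proof}
\emph{The fibers over $\C^*$.} One computes $\Phi_0=(x+1)^5(x-5)$. The roots of the monic sextics $\Phi_t$ form a smooth rational curve with coordinate $w$, on which
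\[
t=-\frac{(w-1)^5(w-25)}{64\,(5w+3)^2}.
\]
The critical points of this function with $t\in\C^*$ are the two simple roots of $5w^2-88w-157$. So over $\C^*$ the curves \eqref{eq:pencil} are irreducible with at worst nodes, and $\omega_1,\omega_2$ form a frame of the Hodge bundle. On the family of generalized Jacobians, $\vartheta$ has neither zeros nor poles.

\emph{The fiber over $0$.} We have $\partial_t\Phi=-32$ at $(x,t)=(-1,0)$. We substitute $t=s^5$, $x+1=s\xi$, $y=s^5\zeta$. The limit at $s=0$ is the smooth curve $\zeta^2=-6\xi^5-32$. The forms $s^4\omega_1=d\xi/\zeta$ and $s^3\omega_2=\xi\,d\xi/\zeta$ are a frame. So $(x_0,y_0)=(\frac15,\frac25)$, and $\vartheta$ has order $-3$ along $s=0$.

\emph{The fiber over $\infty$.} We substitute $t=-s^{-8}$, $w=s^{-2}v$, $y=s^{-7}\zeta$, so that $x=\pm s^{-4}(1+s^6v)^{1/2}$. The two signs give in the limit the two elliptic curves $\zeta^2=-v^3\pm40v$. The stable limit is therefore their union, and the Jacobian has good reduction over the $s$-disk. On the two components, $2s^{-9}\omega_1$ and $2s^{-5}\omega_2$ restrict to $(1,-1)\,dv/\zeta$ and $(1,1)\,dv/\zeta$. So they form a frame. Hence $(x_\infty,y_\infty)=(\frac18,\frac58)$, the bundle $\EE$ is generated at $\infty$ by $t^2\omega_1$ and $t\omega_2$, and $\vartheta$ has order $5$ along $s=0$.

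It follows that $\sigma$ is a section of $K_{\PP^1}\otimes\EE$. The bundle $K_{\PP^1}+L$ is generated by $t\vartheta$ at $0$ and by $\vartheta$ elsewhere. By Lemma \ref{lem:local}, $\sigma$ is holomorphic and the stated conditions on $\varphi$ are sufficient.

They are also necessary. Over $\C^*$ we test on the generalized Jacobians. Near $0$ and $\infty$, the threefold is birational to the quotient of an abelian scheme over the $s$-disk by $\mu_5$ and $\mu_8$ respectively. These groups act faithfully on the frames above, hence on the central fibers. So the quotient maps are \'etale at the general points of the central fibers. Along these two divisors, $\varphi\vartheta^m$ has orders $5\ord_0\varphi-3m$ and $8\ord_\infty\varphi+5m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:X0}, the threefold $X_0$ has the required plurigenera. We deform it by a Tate--Shafarevich twist.

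We cover $\PP^1$ by two disks $U_0\ni0$ and $U_\infty\ni\infty$, meeting in a round annulus over which the fibers are smooth. Over this annulus, let $V$ be the vertical translation invariant vector field with $\omega_1(V)=1/t$ and $\omega_2(V)=0$. For $a\in\C$, we glue $X_0|_{U_0}$ to $X_0|_{U_\infty}$ by the translation $\exp(aV)$. We obtain a holomorphic family of compact threefolds $X_a$. They are K\"ahler for small $a$, by the stability theorem of Kodaira and Spencer. The gluing preserves $t$ and $\vartheta$, so $P_m(X_a)=P_m(X_0)$ for all $m$.

Suppose that $X_a$ is projective. It then contains a curve of some degree $n>0$ over $\PP^1$. Adding its points in each smooth fiber gives meromorphic, hence holomorphic, sections of $X_0$ over $U_0$ and over $U_\infty$. They differ by $\exp(naV)$ on the annulus. We cut them along a circle in the annulus and join them by the cylinder swept out by $\exp(unaV)$, $0\le u\le1$. This gives an integral $2$-cycle in $X_0$. The form $\sigma$ vanishes on the two holomorphic disks, so its integral over the cycle is $\pm\oint na\,dt/t=\pm2\pi i\,na$. As $\sigma$ has only countably many periods, $X_a$ is non-projective for all but countably many $a$.
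\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

One value of the Kodaira dimension is left. Here we use the abundance theorem for compact K\"ahler threefolds, which says that a nef canonical class with terminal singularities is semiample (see \cite{CHP16} and \cite[Corollary 1.3]{DO}). We also use the decomposition theorem of \cite{BGL22}. It says that a compact K\"ahler klt variety with numerically trivial canonical class has a finite quasi-\'etale cover which is a product of a torus and of irreducible Calabi--Yau and symplectic varieties. The latter factors have irregularity zero and dimension at least two.

\begin{lemma}\label{lem:kappa0}
Let $X$ be a compact K\"ahler threefold with $\kappa(X)=0$ and with a nonzero holomorphic $2$-form. Then $P_{12}(X)=1$.
\end{lemma}

\begin{proof}
By \cite{HP16} and abundance, $X$ has a terminal K\"ahler model $X'$ such that $K_{X'}$ is torsion, say of order $k$. We must show that $k$ divides $12$.

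Let $Y\to X'$ be the index-one cover. The group $\mu_k$ acts on $H^0(\omega_Y)$ by a faithful character $\chi$. Since the singularities are rational, $H^2(\OO_Y)$ has a nonzero invariant element. By Serre duality, $\chi^{-1}$ occurs in $H^1(\OO_Y)$. If $h^1(\OO_Y)=1$, then $k$ is the order of a group automorphism of an elliptic curve, and we are done.

Otherwise $h^1(\OO_Y)\ge2$. By the decomposition theorem, $X'$ is then the quotient of a torus by a finite group acting freely in codimension one. An element of this group fixes a nonzero $2$-form. So its eigenvalues on $H^{1,0}$ have the form $\zeta,\zeta^{-1},\delta$, and $\delta$ is its determinant. Its eigenvalues on $H^1(\Q)$ are
\[
\zeta,\ \zeta,\ \zeta^{-1},\ \zeta^{-1},\ \delta,\ \delta^{-1}.
\]
If $\delta\ne\pm1$, then only $\delta$ and $\delta^{-1}$ have odd multiplicity. They are therefore the only Galois conjugates of $\delta$. Hence $\delta^{12}=1$ in all cases, and $12K_{X'}\sim0$.
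\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is uniruled, then all its plurigenera vanish. Otherwise $\kappa(X)\ge0$ by \cite{Bru06}, \cite{HP16} and \cite{DP03}. For $\kappa(X)=0,1,2$ we apply Lemma \ref{lem:kappa0}, Proposition \ref{prop:kappa1} and Proposition \ref{prop:kappa2}. If $\kappa(X)=3$, then $X$ is projective, and $P_{12}\ge1$ and $P_{24}\ge2$ by \cite{CC10}. Thus $P_{60}\ge2$. Finally, every multiple $m\ge24$ of $12$ is a sum of copies of $24$ and $36$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
By Theorems \ref{thm:main} and \ref{thm:example}, we only need to show that $m$ must be divisible by $12$. For $k\in\{3,4\}$, take a non-projective K3 surface with a symplectic automorphism of order $k$ (see \cite{Nik80}), and an elliptic curve with a group automorphism of order $k$. The diagonal quotient of their product has only terminal singularities, of type $\frac1n(1,-1,1)$, and its canonical class has order $k$. A K\"ahler resolution is neither projective nor uniruled, and it has $P_m\ne0$ only if $k$ divides $m$.
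\end{proof}

\begin{remark}\label{rem:48}
By the same examples, a number which can replace $60$ in Theorem \ref{thm:main}(2) is a multiple of $12$. The group $\mathrm{PSL}_2(\mathbb F_7)$ acts symplectically on a K3 surface \cite{Muk88}, and it acts on the Klein quartic curve with quotient of signature $(2,3,7)$. The diagonal quotient is terminal, with $\kappa=1$ and $P_{12}=P_{24}=P_{36}=1$. So the best value is $48$ or $60$. Our argument does not exclude the pair $\{y,y'\}=\{\frac35,\frac5{12}\}$ in the proof of Proposition \ref{prop:kappa1}, for which it only gives $P_{48}\ge1$.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[Ara71]{Ara71} S.~Ju. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Math. USSR Izv. 5 (1971).

\bibitem[BD13]{BD13} M.~A. Bennett and S.~R. Dahmen, \emph{Klein forms and the generalized superelliptic equation}, Ann. of Math. 177 (2013).

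\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia and C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. 228 (2022).

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bru06]{Bru06} M.~Brunella, \emph{A positivity property for foliations on compact K\"ahler manifolds}, Internat. J. Math. 17 (2006).

\bibitem[Cam85]{Cam85} F.~Campana, \emph{R\'eduction d'Alban\`ese d'un morphisme propre et faiblement k\"ahl\'erien I}, Compositio Math. 54 (1985).

\bibitem[CC10]{CC10} J.~A. Chen and M.~Chen, \emph{Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[CD17]{CD17} F.~Catanese and M.~Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, Adv. Stud. Pure Math. 74 (2017).

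\bibitem[CH88]{CH88} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988).

\bibitem[Che17]{Che17} H.-K. Chen, \emph{Threefolds of Kodaira dimension one}, arXiv:1710.11224.

\bibitem[CHP16]{CHP16} F.~Campana, A.~H\"oring and T.~Peternell, \emph{Abundance for K\"ahler threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[CL19]{CL19} F.~Catanese and B.~Li, \emph{Enriques' classification in characteristic $p>0$: the $P_{12}$-theorem}, Nagoya Math. J. 235 (2019); arXiv:1703.00293.

\bibitem[CP00]{CP00} F.~Campana and T.~Peternell, \emph{Complex threefolds with non-trivial holomorphic $2$-forms}, J. Algebraic Geom. 9 (2000); arXiv:math/9803121.

\bibitem[DO]{DO} O.~Das and W.~Ou, \emph{On the log abundance for compact K\"ahler threefolds II}, arXiv preprint, 2023.

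\bibitem[DP03]{DP03} J.-P. Demailly and T.~Peternell, \emph{A Kawamata--Viehweg vanishing theorem on compact K\"ahler manifolds}, J. Differential Geom. 63 (2003).

\bibitem[Fuj78]{Fuj78} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

\bibitem[HP16]{HP16} A.~H\"oring and T.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. 203 (2016).

\bibitem[Kaw00]{Kaw00} Y.~Kawamata, \emph{On effective non-vanishing and base-point-freeness}, Asian J. Math. 4 (2000).

\bibitem[Muk88]{Muk88} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).

\bibitem[Nak88]{Nak88} N.~Nakayama, \emph{On Weierstrass models}, in Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988.

\bibitem[Nik80]{Nik80} V.~V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).

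\bibitem[Rin07]{Rin07} A.~Ringler, \emph{On a conjecture of Hacon and McKernan in dimension three}, arXiv:0708.3662.

\bibitem[Ser92]{Ser92} F.~Serrano, \emph{Fibred surfaces and moduli}, Duke Math. J. 67 (1992).

\bibitem[Ste76]{Ste76} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).

\bibitem[Xia87]{Xia87} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).

\end{thebibliography}

\end{document}
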